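\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title{Sharp soliton stability and a second symmetry hierarchy\\ for the associated Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which solitons of the equation $f_{xxt}=3(f_xf_t-1)$ are orbitally stable in the energy space $H^1$. The soliton of speed $c$ on the background $f_x=\beta>0$ is stable unless $-\frac12\le c\beta^2\le-\frac13$, and in that interval arbitrarily small perturbations can blow up in finite time. We also construct the second hierarchy of symmetries predicted by Rasin and Schiff, and show that the two hierarchies commute and exhaust the symmetries polynomial in the derivatives of $f$. Finally, we prove their conjecture on trivial conservation laws and decide when a merging soliton has a nonsingular superposition with another soliton.
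\end{abstract}

\section{Introduction}

Experience with the KdV equation suggests that the solitons of an integrable equation should be stable. When the Lax operator has order three this can fail, because solitons can then merge and split \cite{HI}. One must therefore ask which solitons survive a perturbation. A convenient setting for the question is the associated Novikov equation (aN)
\begin{equation}\label{aN}
f_{xxt}-3(f_xf_t-1)=0\ ,
\end{equation}
studied by Rasin and Schiff in \cite{RS}. It is a potential form of the Hirota-Satsuma shallow water equation \cite{HS}. It arises from the Novikov equation by a reciprocal transformation \cite{Ma}, and its flow commutes with the Sawada-Kotera flow. Its solitons are
\begin{equation}\label{sol}
f=\beta x+\frac t\beta-2B\tanh B(x-ct)\ ,\qquad B^2=\frac34\left(\beta-\frac1{c\beta}\right)>0\ .
\end{equation}
For $\beta>0$ there are right-moving solitons, with $c\beta^2>1$, and left-moving solitons of every speed $c<0$. For $\beta<0$ one has $0<c\beta^2<1$.

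Rasin and Schiff found an explicit instability, which they located within the range $-\frac12<c\beta^2<0$, and they left the remaining solitons as an open problem. Our main result is the following classification, in which perturbations of $f_x$ are measured in $H^1(\mathbb R)$.
\begin{quote}\em
The soliton \eqref{sol} is orbitally stable if and only if
\begin{equation}\label{range}
c\beta^2\in\left(-\infty,-\tfrac12\right)\cup\left(-\tfrac13,0\right)\cup(1,\infty)\ .
\end{equation}
\end{quote}
In particular there are two separate families of stable left-moving solitons. For $-\frac12\le c\beta^2\le-\frac13$ stability fails through blow-up. For $\beta<0$ it fails because some nearby initial data have no decaying solution at all.

The closest earlier work concerns the Hirota-Satsuma equation, which corresponds to $\beta>0$. I\'orio and Pilod \cite{IP} proved local well-posedness, and global well-posedness for small data in $H^1$. Bona and Pilod \cite{BP} proved stability of solitary waves using a Lyapunov functional. To the best of our knowledge their theorem concerns the right-moving waves and perturbations in $H^2$. What we add is the left-moving waves, the sharp thresholds, and the passage to the energy space on all three intervals. For the related equations, orbital stability of smooth Novikov solitons is proved in \cite{EJL,DL}, and Sawada-Kotera solitons on zero background are treated in \cite{HT}.

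A second problem posed in \cite{RS} is to find a hierarchy of symmetries ``in the $t$ direction''. Such hierarchies are known for other third order hyperbolic equations \cite{AS}. In \cite{RS2}, for two equations with second order Lax operators, they are obtained by expanding a single generating symmetry about different points. We carry this out for aN. The first new member is
\begin{equation}\label{new3}
f_{ttt}-f_t^2f_{xtt}+f_tf_{xt}f_{tt}+f_t^4\ ,
\end{equation}
and there is a member of every odd order. We also prove that there are no further polynomial symmetries.

Section 2 contains the identities for the Lax pair and B\"acklund transformation (BT) that are used throughout, including a superposition formula. In section 3 we find when superpositions involving a merging soliton are nonsingular, another question from \cite{RS}. In section 4 we prove the conjecture of \cite{RS} on trivial conservation laws, and construct the conserved quantities needed for stability. Section 5 proves the stability classification, section 6 treats symmetries, and section 7 lists what remains open.

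\section{Lax pair and superposition of B\"acklund transformations}

We write $g=f_x$ and $u=f_t$, so that aN reads
\begin{equation}\label{gu}
g_t=u_x\ ,\qquad u_{xx}=3gu-3\ .
\end{equation}
We take the Lax pair, with parameter $\theta\ne0$, in the form
\begin{equation}\label{lax}
\phi_{xxx}=3g\phi_x+\theta\phi\ ,\qquad \phi_{xt}=u\phi\ .
\end{equation}
The $t$-derivative of the first equation gives
\begin{equation}\label{laxt}
\theta\phi_t=u\phi_{xx}-u_x\phi_x-3\phi\ ,
\end{equation}
so $e^{3t/\theta}\phi$ solves the Lax pair of \cite{RS}. For any function $v$, define
\begin{equation}\label{EF}
\cE=v_{xx}+3vv_x+v^3-3gv-\theta\ ,\qquad
r=\frac{u(v_x+v^2)-u_xv-3}{\theta}\ ,\qquad \cF=v_t+vr-u\ .
\end{equation}
If $v=\phi_x/\phi$, then $r=\phi_t/\phi$ and $\cE=\cF=0$. The BT of \cite{RS} states that $f-2v$ solves aN whenever $\cE=\cF=0$.

We shall need to deduce each of these two equations from the other. Put $e=u\cE/\theta$, and let $\cD=\partial_x^2+3v\partial_x+3(v_x+v^2-g)$ be the linearization of $\cE$ in $v$. Then, for arbitrary $v$,
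\begin{equation}\label{compat}
r_x=u-vr+e\ ,\qquad \cD\cF=\cE_t+r\cE+2(v_x+v^2)e+ve_x\ .
\end{equation}
The first identity follows on differentiating the definition of $r$. For the second, put $n=u-vr$ and use $r_x=n+e$ to obtain
\begin{align*}
\cD n+2(v_x+v^2)e+ve_x&=u_{xx}+2vu_x-(v_{xx}+2vv_x)r+(v_x+v^2-3g)n\\
&=3vu_x-r\cE\ .
\end{align*}
Now subtract this from $\cD v_t=\cE_t+3vu_x$.

Next let $\chi$ solve \eqref{lax} with parameter $\mu$. By \eqref{lax} and \eqref{laxt}, the $x$- and $t$-derivatives of $\phi_{xx}\chi_x-\phi_x\chi_{xx}$ are $\theta\phi\chi_x-\mu\phi_x\chi$ and $\theta\phi_t\chi-\mu\phi\chi_t$. Hence
\[
W=(\mu-\theta)\phi\chi+2(\phi_{xx}\chi_x-\phi_x\chi_{xx})
\]
satisfies
\begin{equation}\label{Wd}
W_x=(\mu+\theta)(\phi\chi_x-\phi_x\chi)\ ,\qquad W_t=(\mu+\theta)(\phi_t\chi-\phi\chi_t)\ .
\end{equation}
For $\mu=-\theta$, $W$ is constant, and this case is used in sections 4 and 6.

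For $\mu\ne-\theta$, put $\rho=W/((\mu+\theta)\phi)$. Equation \eqref{Wd} gives $\rho_{xt}=\rho\phi\,(1/\phi)_{xt}=(u-2v_t)\rho$, and also $\rho_x=\chi_x-v(\chi+\rho)$. Differentiating the latter twice and using $\cE=0$, we find
\[
\rho_{xxx}-3(g-2v_x)\rho_x=\mu\chi-2v\chi_{xx}+2(v_x+v^2)\chi_x-\theta(\chi+\rho)=\mu\rho\ .
\]
So $\rho$ solves the Lax pair of $f-2v$ with parameter $\mu$. A second BT then produces the solution
\begin{equation}\label{super}
f-2(\log W)_x\ .
\end{equation}
Interchanging $(\phi,\theta)$ and $(\chi,\mu)$ only reverses the sign of $W$, so the two BTs commute. The map $\chi\mapsto\rho$ is the classical Moutard transformation (see \cite{AN}), and a bilinear superposition formula for the Hirota-Satsuma equation appears in \cite{HL}. We use \eqref{super} as a tool and do not claim it as new.

\section{Superpositions of solitons and merging solitons}

For $f=\beta x+t/\beta$ the Lax pair has the solutions
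\[
e_\lambda=\exp\left(\lambda x+\frac{t}{\beta\lambda}\right),\qquad \lambda^3-3\beta\lambda=\theta\ .
\]
The scaling $f(x,t)\to af(ax,a^{-3}t)$ preserves both aN and $c\beta^2$. In this section we take $\beta>0$ and scale to $\beta=1$.

For $0<|\theta|<2$ the roots are real. We label them so that
\[
0<|\lambda_1|<1<|\lambda_2|<\sqrt3<|\lambda_3|<2\ .
\]
Then $\lambda_1$ lies between $\lambda_2$ and $\lambda_3$. As $|\theta|$ grows, $|\lambda_1|$ and $|\lambda_3|$ increase and $|\lambda_2|$ decreases. Applying the BT with a positive combination of two exponentials, omitting $e_{\lambda_i}$, gives a soliton of speed
\[
c_i(\theta)=\frac1{\lambda_j\lambda_k}=\frac1{\lambda_i^2-3}\ ,\qquad \{i,j,k\}=\{1,2,3\}\ .
\]
Thus $c_2<-\frac12<c_1<-\frac13$ and $c_3>1$. A positive combination of all three exponentials gives the merging soliton of \cite{RS}. We use this name also for its time reverse, in which one soliton splits into two.

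Let $0<|\theta|<|\mu|<2$, and let $\nu_j$ be the roots for $\mu$. Take $\phi=\sum_{i\in I}C_ie_{\lambda_i}$ and $\chi=\sum_{j\in I'}C'_je_{\nu_j}$, with nonzero real coefficients and with at least two elements in each of $I,I'$. Then
\begin{equation}\label{Wexp}
\frac{W}{\mu+\theta}=\sum_{i\in I,\ j\in I'}C_iC'_j\,\frac{\nu_j-\lambda_i}{\nu_j+\lambda_i}\,e_{\lambda_i}e_{\nu_j}\ .
\end{equation}
We claim that {\em the coefficients can be chosen to make \eqref{super} nonsingular on the whole $(x,t)$ plane if and only if $1\notin I$ or $3\notin I'$.}

Since $|\lambda_1|<|\nu_1|<|\nu_2|<|\lambda_2|<|\lambda_3|<|\nu_3|$, the fraction in \eqref{Wexp} is negative exactly when $i\neq1$ and $j\ne3$. If $1\notin I$ or $3\notin I'$, its sign depends on only one of the indices, and all the terms can be made positive.

Suppose instead that $1\in I$ and $3\in I'$. The six speeds are ordered as
\[
c_2(\theta)<c_2(\mu)<c_1(\mu)<c_1(\theta)<c_3(\mu)<c_3(\theta)\ .
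\]
Consider a ray from the origin that lies on none of the six lines $x=c\,t$ with these speeds. Far out along it, one index $i$ dominates $\phi$, one index $j$ dominates $\chi$, and the $(i,j)$ term dominates $W$.

The rays with $j=3$ fill a sector $\Sigma$. It consists of the points lying on one fixed side (right if $\nu_3>0$, left if $\nu_3<0$) of one or both of the lines $x=c_1(\mu)t$ and $x=c_2(\mu)t$. The rays with $i=1$ fill a sector whose two edges lie on $x=c_2(\theta)t$ or $x=c_3(\theta)t$. If $I$ has two elements, these edges are opposite rays. If $I$ has three, there is one edge on each line, and both are on the same side of the $x$ axis because $\lambda_1$ is the middle root. In either case one edge is to the left of both $x=c_1(\mu)t$ and $x=c_2(\mu)t$, and the other is to the right of both. So exactly one edge lies outside $\Sigma$.

If $W$ had no zeros, all the dominant terms would have the same sign. As the ray turns, the sign of the dominant $C_i$ would then change precisely on crossing an edge of the sector $i=1$ outside $\Sigma$. This happens once in a full turn, which is impossible. Hence $W$ has a zero. For fixed $t$ it is analytic and not identically zero, so \eqref{super} has a pole. This proves the claim.

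There are two consequences.
\begin{quote}\em
The superposition of two merging solitons with $|\theta|\ne|\mu|$ is always singular. A merging soliton with speeds $c_1,c_2,c_3$ has a nonsingular superposition with a soliton of speed $c\notin\{c_1,c_2,c_3\}$ if and only if $c_1<c<c_3$.
\end{quote}
The first is immediate. For the second, let the merging soliton have parameter $\theta$ and the soliton parameter $\mu$. The claim allows exactly the speeds $c_3(\mu)$ with $|\mu|>|\theta|$ and $c_1(\mu)$ with $|\mu|<|\theta|$. These fill the intervals $(1,c_3)$ and $(c_1,-\frac13)$. The speed $c=-\frac12$ corresponds to $|\mu|=2$ and $I'=\{1,3\}$, and the proof above excludes it without change.

It remains to consider $-\frac13\le c<0$. These solitons are built from a pair of roots $\nu,-\bar\nu$ with $|\nu|^2=-1/c$ and $\mu$ imaginary (the case $\mu=0$ follows by continuity). Put $a_i=(\nu-\lambda_i)/(\nu+\lambda_i)$, and take $\chi=e_\nu+e_{-\bar\nu}$ and the complex coefficients $C_i=\bar a_i$. Then $W$ is proportional to $\sum_ie_{\lambda_i}(|a_i|^2e_\nu+e_{-\bar\nu})$. This is positive apart from the common phase of $e_\nu$ and $e_{-\bar\nu}$, and that phase only adds a constant to $f$.

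\section{Conservation laws}

Let $\cA$ be the ring of real polynomials in the derivatives of $f$, reduced by means of aN. It is freely generated by
\begin{equation}\label{gens}
\partial_x^jf\ ,\qquad \partial_t^jf\ ,\qquad \partial_x\partial_t^jf\qquad (j\ge1)\ .
\end{equation}
Two formal series with coefficients in $\cA$ were introduced in \cite{RS}:
\begin{equation}\label{series}
v=z+\sum_{i\ge1}v_iz^{-i}\quad(\theta=z^3)\ ,\qquad\qquad v=\sum_{i\ge1}w_i\theta^i\ .
\end{equation}
The first is determined recursively by $\cE=0$. The second is determined by $\cF=0$, that is, by $3v=\theta(v_t-u)+uv(v_x+v^2)-u_xv^2$. It begins
\begin{equation}\label{ws}
w_1=-\frac u3\ ,\qquad w_2=-\frac{u_t}9\ ,\qquad w_3=\frac{u^2u_{xt}-uu_xu_t-u^4-3u_{tt}}{81}\ .
\end{equation}

By \eqref{compat}, each series satisfies both equations. For the first, $\cD\cF=0$ with $\cD=3z^2+O(z)$, which forces $\cF=0$. For the second, $r=-3/\theta+O(1)$. If $\cE$ began at order $\theta^n$, then $r\cE$ would be the only term of order $\theta^{n-1}$ in the second identity of \eqref{compat}, so $\cE=0$. In both cases $v_t=r_x$. We may therefore adjoin a formal solution $\phi$ of \eqref{lax}, with $\phi_x=v\phi$ and $\phi_t=r\phi$.

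Let a tilde denote the substitution $z\to-z$ or $\theta\to-\theta$, and let $\chi$ be the formal solution belonging to $\tilde v$. Then $W=2D\phi\chi$, where
\begin{equation}\label{D}
D=(v_x+v^2)\tilde v-v(\tilde v_x+\tilde v^2)-\theta\ .
\end{equation}
The leading term of $D$ is $-3z^3$ for the first series and $-\theta$ for the second. So $1/D$, and $\log D$ up to a constant, are series with coefficients in $\cA$. Since $W$ is constant by \eqref{Wd},
\begin{equation}\label{even}
v+\tilde v=-(\log D)_x\ ,\qquad r+\tilde r=-(\log D)_t\ .
\end{equation}
Hence {\em every $v_{2i}$ and every $w_{2i}$ is a total $x$-derivative, and the corresponding conservation laws are trivial.} For $v_{2i}$ this was conjectured in \cite{RS}. The argument is the one familiar for hierarchies of BKP type.

For the stability problem we need two conserved integrals. Put $q=g-\beta$ and $m=3\beta$. From \eqref{gu},
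\begin{equation}\label{Pflux}
(q_x^2+mq^2+q^3)_t=(3g^2u-6g-3\beta^2u)_x\ ,
\end{equation}
which gives the energy
\[
P(q)=\int\left(q_x^2+mq^2+q^3\right)dx\ .
\]
The second integral comes from keeping $\theta$ large but finite, as in the Gardner transformation for KdV \cite{MGK}. Set
\[
\theta=\epsilon^{-3}-m\epsilon^{-1}\ ,\qquad v=J/\epsilon\ ,\qquad J=1+\epsilon^2\zeta\ .
\]
Then $\cE=0$ becomes
\begin{equation}\label{Phi}
q=\Phi(\zeta):=\zeta+\epsilon\zeta_x+\frac{\epsilon^2}3R\ ,\qquad R=\frac{\zeta_{xx}-m\zeta+\epsilon^2\zeta^3}{J}\ .
\end{equation}
This can be rearranged as
\begin{equation}\label{dens}
\frac{\epsilon^4}3\left(\frac{\zeta_x^2}{J^2}+\frac{m\zeta^2+\zeta^3}J\right)
=q-\left(1-\frac{m\epsilon^2}3\right)\zeta-\left(\epsilon\zeta+\frac{\epsilon^2\zeta_x}{3J}\right)_x\ .
\end{equation}
When also $\cF=0$, we have $q_t=u_x$ and $\epsilon\zeta_t=r_x$, so the left side is a conserved density. We write
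\[
P_\epsilon(\zeta)=\int\left(\frac{\zeta_x^2}{J^2}+\frac{m\zeta^2+\zeta^3}J\right)dx\ .
\]

The two integrals agree to first order in $\epsilon$. The coefficients of $\epsilon^2$ in $P(\Phi(\zeta))$ and in $P_\epsilon(\zeta)$ are the integrals of
\[
\zeta_{xx}^2+(m+3\zeta)\zeta_x^2+\tfrac13(-2\zeta_{xx}+2m\zeta+3\zeta^2)(\zeta_{xx}-m\zeta)
\qquad\text{and}\qquad -2\zeta\zeta_x^2-m\zeta^3-\zeta^4
\]
respectively. We therefore have an exact formula
\begin{equation}\label{expand}
\frac3{\epsilon^2}\bigl(P(\Phi(\zeta))-P_\epsilon(\zeta)\bigr)=E(\zeta)+\epsilon N(\zeta)+\frac{\epsilon^2}3\int R_x^2\,dx\ ,
\end{equation}
where
\[
E(\zeta)=\int\left(\zeta_{xx}^2+(9\zeta-m)\zeta_x^2-2m^2\zeta^2+3\zeta^4\right)dx
\]
and $N$ is the integral of a polynomial in $\epsilon,1/J,\zeta,\zeta_x,\zeta_{xx}$, at least quadratic in the last three. It is important that $N$ contains no third derivative. To see this, note that the terms of $\int q_x^2$ linear in $R_x$ are multiples of
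\[
\int\zeta_xR_x=-\int\zeta_{xx}R\ ,\qquad
\int\zeta_{xx}R_x=-\int\left(\tfrac12J_xR^2+(m\zeta-\epsilon^2\zeta^3)_xR\right).
\]

\section{Stability of solitons}

With $h=u-1/\beta$, equation \eqref{gu} becomes
\begin{equation}\label{ivp}
q_t=h_x\ ,\qquad A_qh=-\frac{3q}\beta\ ,\qquad A_q=-\partial_x^2+m+3q\ .
\end{equation}
By a solution on a time interval $I$ we mean a pair $q\in C^1(I;H^1)$, $h\in C(I;H^3)$ satisfying \eqref{ivp}. The soliton has profile $q=S_B=-2B^2\sech^2Bx$. We call it {\em orbitally stable} if, for each $\delta>0$, all data close enough to $S_B$ in $H^1$ have a solution for all $t\ge0$, and every solution with such data stays within $\delta$ of the set of translates of $S_B$. We shall prove the following statements, which together give \eqref{range}.
\begin{enumerate}\em
\item[(a)] If $\beta<0$, there are smooth compactly supported data arbitrarily close to $S_B$ for which no solution exists.
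\item[(b)] If $-\frac12\le c\beta^2\le-\frac13$, there are solutions with Schwartz data arbitrarily close to $S_B$ for which $\inf_xq\to-\infty$ in finite positive time.
\item[(c)] In all other cases there are $C,\delta_0>0$ such that, if $\|q(\cdot,0)-S_B\|_{H^1}<\delta_0$, then a unique solution exists for all real $t$, and
\[
\sup_{t\in\mathbb R}\ \inf_{a\in\mathbb R}\|q(\cdot+a,t)-S_B\|_{H^1}\le C\|q(\cdot,0)-S_B\|_{H^1}\ .
\]
\end{enumerate}

We scale to $B=1$, so that $c\beta^2=m/(m-4)$ with $m\ne0,4$. Case (a) is $m<0$, case (b) is $1\le m\le\frac43$, and case (c) is $0<m<1$ or $m>\frac43$. We write $\sigma=\sech^2x$, $\tau=\tanh x$ and $S=S_1=-2\sigma$, so that $S_{xx}=4S+3S^2$. We use $\langle\ ,\ \rangle$ and $\|\ \|$ for the $L^2$ inner product and norm, and a prime on a functional for its gradient.

\paragraph{Proof of (a).}
Take a smooth compactly supported $q_1$ near $S$. Since $m<0$, outside the support any solution $h$ of the second equation in \eqref{ivp} is a sinusoid. So a solution in $L^2$ must have compact support. If there is no such solution for $q_1$, we are done.

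Otherwise add to $q_1$ a small bump $q_2\geq0$, supported in a short interval $[a,a']$ far to the right. By uniqueness for the ODE, an $L^2$ solution for $q_1+q_2$ would have $h(a)=h_x(a)=0$. The Cauchy kernel of the ODE is positive on a short interval, so variation of constants gives $h(a')\ne0$. Then $h\notin L^2$, a contradiction.

\paragraph{Proof of (b).}
For $1<m<\frac43$ we use the explicit solution of \cite{RS}. Put $\kappa=\sqrt{3(m-1)}\in(0,1)$. The numbers $\pm1-\kappa/3$ and $2\kappa/3$ are the roots of $\lambda^3-m\lambda=\theta$ for a single $\theta\neq0$. The BT applied to $\beta x+t/\beta$ gives
\[
q=S(\xi)-2\partial_x^2\log\left(1-\delta e^{\gamma t}G(\xi)\right),\qquad G=e^{\kappa\xi}\sech\xi\ ,\qquad \gamma=\frac{3c(\kappa^2-1)}{2\kappa}>0\ ,
\]
where $\xi=x-ct$ and $\delta>0$ is small. Since $G$ is a Schwartz function, $q(\cdot,0)=S+O(\delta)$ in every Sobolev norm. At the maximum of $G$ we have $G_\xi=0$ and $G_{\xi\xi}=-G\sech^2\xi<0$. So $q\to-\infty$ there as $\delta e^{\gamma t}\max G\to1$. For the two endpoints, note that at fixed $\beta$ the profile $S_B$ depends continuously on $B$. The endpoint solitons are thus limits of those just treated, and hence of data that blow up.

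\medskip
The proof of (c) is by the energy method \cite{GSS}, as in \cite{BP}. We first study a functional on $H^2$. We then deform it, by means of \eqref{Phi}, into a conserved functional defined for $q\in H^1$. The idea of lowering the regularity by a Miura or Gardner map comes from work on KdV \cite{MV,AMV}.

\paragraph{The functional on $H^2$.}
Let
\[
\Lambda(q)=E(q)+(4+2m)P(q)=\int\left(q_{xx}^2+(4+m+9q)q_x^2+4mq^2+(4+2m)q^3+3q^4\right)dx\ .
\]
Substituting $S_{xx}=4S+3S^2$ and $S_x^2=4S^2+2S^3$ gives $\Lambda'(S)=0$ for every $m$. The part of $\Lambda(S+y)$ quadratic in $y$ is
\[
K(y)=\int\left(y_{xx}^2+(4+m-18\sigma)y_x^2+\bigl(4m+(48-12m)\sigma-36\sigma^2\bigr)y^2\right)dx=:\langle Ly,y\rangle\ .
\]
The key observation is that $K$ is affine in $m$ and is a perfect square both at $m=0$ and at $m=1$. Put
\[
T_0y=y_{xx}+2\tau y_x+6\sigma y\ ,\qquad T_1y=y_{xx}+3\tau y_x+(2+3\sigma)y\ .
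\]
Integration by parts gives, for any smooth bounded coefficients $a,b$,
\[
\int(y_{xx}+ay_x+by)^2=\int y_{xx}^2+(a^2-a_x-2b)y_x^2+\bigl(b^2+b_{xx}-(ab)_x\bigr)y^2\ .
\]
Using $\sigma_{xx}=4\sigma-6\sigma^2$ and $(\sigma\tau)_x=3\sigma^2-2\sigma$, we obtain
\begin{align}
K(y)&=(1-m)\|T_0y\|^2+m\|T_1y\|^2 \label{sq1}\\
&=\|T_1y\|^2+(m-1)\int\left(y_x^2+(4-12\sigma)y^2\right)dx\ .\label{sq2}
\end{align}

Let $\ell(y)$ be the $H^3$ inner product of $S_x$ and $y$. By integration by parts it extends continuously to $L^2$. We claim that in case (c)
\begin{equation}\label{pos}
K(y)>0\quad\text{for all nonzero } y\in H^2\text{ with }\ell(y)=\langle P'(S),y\rangle=0\ .
\end{equation}

If $0<m<1$, then $K\ge0$ by \eqref{sq1}. Equality requires $(T_1-T_0)y=\tau y_x+(2-3\sigma)y=0$. The only $C^1$ solutions of this equation are the multiples of $S_x=4\sigma\tau$, and these are excluded by $\ell(y)=0$.

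Now let $m>\frac43$. The P\"oschl-Teller operator $-\partial_x^2+4-12\sigma$ has spectrum $\{-5,0,3\}\cup[4,\infty)$, with simple eigenvalues. By \eqref{sq2}, $K$ cannot be nonpositive on a subspace of dimension three. Rescaling $\Lambda'(S)=0$ shows that $E'(S_B)+(4B^2+2m)P'(S_B)=0$ for all $B$. Hence $Z=\partial_BS_B|_{B=1}$ satisfies $LZ=-4P'(S)$. Direct integration gives $P(S_B)=\frac{16}3mB^3-\frac{64}{15}B^5$, so
\[
K(Z)=-4\langle P'(S),Z\rangle=-64\left(m-\tfrac43\right)<0\ .
\]
Also $LS_x=0$ by translation invariance. If $y$ violated \eqref{pos}, then $Z$, $S_x$ and $y$ would be mutually orthogonal for $K$. They would be linearly independent, as one sees by applying first $\langle P'(S),\cdot\rangle$ and then $\ell$. So $K\le0$ on a subspace of dimension three, a contradiction. This proves \eqref{pos}.

It follows that there are $M,\gamma_0>0$ such that
\begin{equation}\label{coer}
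K(y)+M\langle P'(S),y\rangle^2+M\ell(y)^2\ge\gamma_0\|y\|_{H^2}^2\qquad\text{for all } y\in H^2\ .
\end{equation}
Indeed, $K_\infty(y)=\int y_{xx}^2+(4+m)y_x^2+4my^2$ is equivalent to $\|y\|_{H^2}^2$, and $K-K_\infty$ is weakly continuous on $H^2$. If \eqref{coer} failed, there would be $y_n$ with $K_\infty(y_n)=1$ for which the left side, with $M=n$, is at most $1/n$. A weak limit $y$ would satisfy both constraints in \eqref{pos}, together with $(K-K_\infty)(y)\le-1$ and $K_\infty(y)\le1$. Then $y\ne0$ and $K(y)\le0$, contrary to \eqref{pos}.

\paragraph{The deformed functional.}
For $g=\beta+S$ and $\theta=\epsilon^{-3}-m\epsilon^{-1}$, substitution shows that the first equation of \eqref{lax} is solved by
\[
\phi=e^{x/\epsilon}(1-b\tau)\ ,\qquad b=\frac{6\epsilon}{3+(4-m)\epsilon^2}\ .
\]
Thus, for small $\epsilon>0$, we have $S=\Phi(\zeta_*)$ with $\zeta_*=-b\sigma/(\epsilon(1-b\tau))$. As $\epsilon\to0$, $\zeta_*\to S$ in the Schwartz class. Define
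\[
\Lambda_\epsilon(\zeta)=\frac3{\epsilon^2}\bigl(P(\Phi(\zeta))-P_\epsilon(\zeta)\bigr)+\alpha P_\epsilon(\zeta)\ ,\qquad \alpha=4+2m-\frac{\epsilon^2}3(4-m)^2\ .
\]
This is a smooth functional near $\zeta_*$ in $H^3$.

We show that $\zeta_*$ is an exact critical point of $\Lambda_\epsilon$. Vary $\zeta_*$ by a smooth compactly supported $y$. Then $q$ varies by $\dot q=\Phi'(\zeta_*)y$, and $\phi$ varies by $\psi=\epsilon\phi\int_{-\infty}^xy$, where $\psi_{xxx}-3g\psi_x-\theta\psi=3\dot q\phi_x$. The function $\chi(x)=\phi(-x)$ solves the first equation of \eqref{lax} with parameter $-\theta$. Therefore
\[
3\dot q\,\phi_x\chi_x=\left(\psi_{xx}\chi_x-\psi_x\chi_{xx}-\theta\psi\chi\right)_x\ .
\]
Integrating, and evaluating the bracket at $+\infty$, gives
\[
\int\dot q\,\phi_x\chi_x=-\frac{1-b^2}{\epsilon^2}\left(1-\frac{m\epsilon^2}3\right)\int y\ .
\]
On the other hand $P'(S)=(16-4m)\sigma-12\sigma^2$, and the explicit form of $\phi$ gives
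\[
\phi_x\chi_x=-\frac{1-b^2}{\epsilon^2}+\frac{b^2}{12}P'(S)\ .
\]
Combining these with the variation of \eqref{dens}, we get
\[
\langle P'(S),\dot q\rangle=\frac{4\epsilon^2(1-b^2)}{b^2}\langle P_\epsilon'(\zeta_*),y\rangle=\left(1-\frac{\alpha\epsilon^2}3\right)\langle P_\epsilon'(\zeta_*),y\rangle\ .
\]
This says that $\Lambda_\epsilon'(\zeta_*)=0$.

Let $K_\epsilon(y)$ be the quadratic part of $\Lambda_\epsilon(\zeta_*+y)$. We estimate it from \eqref{expand}, with constants $C$ independent of small $\epsilon$. The quadratic part of $N$ is bounded by $C\|y\|_{H^2}^2$. Write $R(\zeta_*+y)=R_0+R_1+R_2+\cdots$ according to degree in $y$. Then $R_{1x}$ equals $y_{xxx}/J$ plus terms of lower order, so the quadratic part of $\int R_x^2$ is
\[
\int\left(R_{1x}^2-2R_{0xx}R_2\right)\ge\tfrac12\|y_{xxx}\|^2-C\|y\|_{H^2}^2\ .
\]
Since $\zeta_*=S+O(\epsilon)$ together with its derivatives, it follows that
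\begin{equation}\label{Keps}
K_\epsilon(y)\ge K(y)-C\epsilon\|y\|_{H^2}^2+\frac{\epsilon^2}6\|y_{xxx}\|^2\ .
\end{equation}

As $\epsilon\to0$, $P_\epsilon'(\zeta_*)\to P'(S)$ in $L^2$, and the $H^3$ inner product with $\zeta_{*x}$ tends to $\ell$ as a functional on $L^2$. By \eqref{coer} and \eqref{Keps}, for each sufficiently small $\epsilon$ the form $K_\epsilon(y)+M\langle P'_\epsilon(\zeta_*),y\rangle^2$ is coercive in $H^3$ on the $H^3$-orthogonal complement of $\zeta_{*x}$. This form is the quadratic part of
\[
V(\zeta)=\Lambda_\epsilon(\zeta)-\Lambda_\epsilon(\zeta_*)+M\bigl(P_\epsilon(\zeta)-P_\epsilon(\zeta_*)\bigr)^2\ .
\]
Let $d(\zeta)=\inf_a\|\zeta(\cdot+a)-\zeta_*\|_{H^3}$. When $d$ is small the infimum is attained, and the minimizing difference is $H^3$-orthogonal to $\zeta_{*x}$. Taylor's theorem and translation invariance now give positive constants $\gamma_1,C_1,d_0$, depending on $\epsilon$, such that
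\begin{equation}\label{V}
\gamma_1d(\zeta)^2\le V(\zeta)\le C_1d(\zeta)^2\qquad\text{whenever } d(\zeta)\le d_0\ .
\end{equation}

\paragraph{Proof of (c).}
For small $\epsilon$, the map $\Phi'(\zeta_*):H^3\to H^1$ is invertible. Indeed, the symbol of $1+\epsilon\partial_x+\frac13\epsilon^2\partial_x^2$ has squared modulus $1+\frac13\epsilon^2k^2+\frac19\epsilon^4k^4$. The operator $J\Phi'(\zeta_*)$ differs from this one by $\epsilon^2(a_0+a_1\epsilon\partial_x)$, where $a_0,a_1$ and their derivatives are uniformly bounded. So a Neumann series applies. We fix such an $\epsilon$, for which \eqref{V} also holds.

The operator $A_S=-\partial_x^2+m-6\sigma$ has spectrum $\{m-4,m-1\}\cup[m,\infty)$. So in case (c), $A_q:H^3\to H^1$ is invertible for $q$ near any translate of $S$. As in \cite{IP}, \eqref{ivp} is there the ordinary differential equation $q_t=X(q)$ in $H^1$, with the smooth vector field $X(q)=-\frac3\beta\partial_xA_q^{-1}q$. After decreasing $d_0$, the equation
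\begin{equation}\label{lift}
\zeta_t=\Phi'(\zeta)^{-1}X(\Phi(\zeta))
\end{equation}
has a smooth and bounded right hand side on the tube $d(\zeta)\le d_0$ in $H^3$. Its solutions give solutions $q=\Phi(\zeta)$ of \eqref{ivp}.

Along \eqref{lift} we have $\cE=0$, so $\cD\cF=0$ by \eqref{compat}. The function $\cF=v_t+vr-u$ lies in $H^2$, and hence in $H^3$ by this equation. Since $\epsilon\cD=3v\Phi'(\zeta)$ is injective, $\cF=0$. By \eqref{Pflux} and \eqref{dens}, the time derivatives of the densities of $P$ and $P_\epsilon$ are integrable functions which are $x$-derivatives of functions in $H^1$. Their integrals therefore vanish, and $V$ is conserved.

By the inverse function theorem, any $q(\cdot,0)$ near $S$ equals $\Phi(\zeta_0)$, with $d(\zeta_0)\le C\|q(\cdot,0)-S\|_{H^1}$. By \eqref{V}, $d(\zeta(t))\le(C_1/\gamma_1)^{1/2}d(\zeta_0)$ for as long as $\zeta(t)$ is in the tube. For small data $\zeta(t)$ thus stays away from the boundary of the tube, and so exists for all $t$. Since $\Phi$ is Lipschitz near $\zeta_*$ and commutes with translations, the estimate in (c) follows. Uniqueness holds because $X$ is locally Lipschitz near this trajectory. This completes the proof.

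\section{Symmetries}

A symmetry of aN is a solution $\eta$ of
\begin{equation}\label{lin}
\eta_{xxt}=3g\eta_t+3u\eta_x\ .
\end{equation}
The generating symmetry of \cite{RS} requires three solutions of the BT with the same $\theta$, whereas for small $\theta$ only one power series solution exists. We avoid this difficulty by pairing $\theta$ with $-\theta$.

Let $\phi,\chi$ solve \eqref{lax} with parameters $\theta,-\theta$, and put $\eta=\phi_x\chi-\phi\chi_x$. This is the form of the squared eigenfunction symmetries of the BKP hierarchy \cite{LW}. We have $\eta_t=\phi_x\chi_t-\phi_t\chi_x$ and $\eta_{xt}=\phi_{xx}\chi_t-\phi_t\chi_{xx}+u\eta$, so
\[
\eta_{xxt}=3g\eta_t+\theta(\phi\chi)_t+2u\eta_x+u_x\eta\ .
\]
By \eqref{laxt}, $\theta(\phi\chi)_t=u\eta_x-u_x\eta$, and \eqref{lin} follows. Dividing $\eta$ by the constant $W/2=D\phi\chi$, we conclude that
\begin{equation}\label{Q}
Q=\frac{v-\tilde v}{D}
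\end{equation}
is a generating symmetry. For either of the series \eqref{series}, its coefficients lie in $\cA$. Both the numerator and the denominator are odd in the parameter, so the two expansions have the form
\[
Q=-\frac2{3z^2}+\sum_{n=1,3,5,\ldots}\eta^{(n)}z^{-n-3}\ ,\qquad\qquad Q=\sum_{n=1,3,5,\ldots}\bar\eta^{(n)}\theta^{n-1}\ .
\]
The first gives the known potential Sawada-Kotera hierarchy. The second is the hierarchy sought in \cite{RS}. From \eqref{ws}, $D=-\theta+\frac2{27}\theta^3(u_xu_t-uu_{xt}+u^3)+O(\theta^5)$. Hence $\bar\eta^{(1)}=\frac23f_t$, and $\bar\eta^{(3)}$ is $\frac2{27}$ times \eqref{new3}. We now prove the following.
\begin{quote}\em
The symmetries of aN in $\cA$ have a basis consisting of $1$, the $\eta^{(n)}$ with $n\equiv\pm1\pmod 6$, and the $\bar\eta^{(n)}$ with $n$ odd. Any two of them commute.
\end{quote}

We adapt the symbolic method (see \cite{SW}) by expanding about the solution $f=x+t$. The linearized equation there has solutions $e^{kx+\omega t}$, where
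\[
\Pi(k,\omega):=k^2\omega-3k-3\omega=0\ ,\qquad\text{that is,}\qquad \omega=\omega(k)=\frac{3k}{k^2-3}\ .
\]
The linear part of $\eta\in\cA$ multiplies this exponential by a polynomial in $k$ and $\omega$. We call this polynomial the {\em symbol} of $\eta$, and write $\hat\eta(k)$ for its value at $\omega=\omega(k)$. It is a rational function with poles only at $\pm\sqrt3$ and $\infty$. The generators \eqref{gens} have symbols $k^j$, $\omega^j$ and $k\omega^j$. These are linearly independent, as their leading terms at the three poles show.

\paragraph{A symmetry with zero symbol is constant.}
Subtract the value of $\eta$ at $f=x+t$, and expand $\eta$ in the deviations of the generators from their values there. There is no linear part. Suppose the lowest nonzero homogeneous part $\eta_n$ has degree $n\ge2$. By \eqref{lin}, $\eta_n$ maps solutions of $y_{xxt}=3y_x+3y_t$ to solutions of the same equation.

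Take $y=\sum_{i=1}^n\varepsilon_ie^{k_ix+\omega_it}$, with $\omega_i=\omega(k_i)$. The coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $\eta_n$ is an exponential times a rational function of the $k_i$. This function is nonzero, because the symbols of the generators are independent. So $\Pi(\sum k_i,\sum\omega_i)$ must vanish identically. But $\Pi(nk,n\omega(k))=(n^3-n)k^2\omega(k)\ne0$, a contradiction.

The commutator of two symmetries $\eta,\eta'\in\cA$ is a symmetry in $\cA$. It vanishes at $f=x+t$, and its symbol is $\hat\eta\hat\eta'-\hat\eta'\hat\eta=0$. It is therefore zero, which proves commutativity.

\paragraph{The symbols of the two hierarchies.}
At $f=x+t$ we have $v=\lambda$ and $\tilde v=-\lambda$, where $\lambda^3-3\lambda=\theta$. Here $\lambda=z+O(z^{-1})$ for the first series and $\lambda=-\theta/3+O(\theta^3)$ for the second. The value of $Q$ is $2/(3(1-\lambda^2))$. Put $p=k^2-3$. Linearizing $\cE=0$ shows that the symbols of $v$ and $\tilde v$ are $\pm3\lambda k/(p+3\lambda^2\pm3\lambda k)$. By \eqref{even}, the symbol of $\log D$ is $-1/k$ times their sum. This gives
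\[
\hat Q=\frac{2k(p-3\lambda^2)}{(1-\lambda^2)\bigl(p^2-3\lambda^2(p+9)+9\lambda^4\bigr)}\ .
\]
In the first expansion, the terms of highest total degree in $k$ and $z$ sum to
\[
\frac{2k(9z^4-k^4)}{z^2(27z^6+k^6)}\ .
\]
So for $n\equiv\pm1\pmod6$ the symbol of $\eta^{(n)}$ is a polynomial of degree exactly $n$. In the second expansion, the terms of lowest total degree in $p$ and $\theta$ sum to $2kp/(p^2-3\theta^2)$. So for every odd $n$ the symbol of $\bar\eta^{(n)}$ has poles of order exactly $n$ at $\pm\sqrt3$. The listed symmetries are therefore linearly independent.

\paragraph{There are no other symmetries.}
Let $\eta\in\cA$ be a symmetry. Put $y_i=\varepsilon_ie^{k_ix+\omega_it}$ with $\varepsilon_i^2=0$, and set $\Gamma=3(k_1\omega_2+k_2\omega_1)$ and $\Pi_{12}=\Pi(k_1+k_2,\omega_1+\omega_2)$. Then
\[
f=x+t+y_1+y_2+\frac{\Gamma}{\Pi_{12}}\,y_1y_2
\]
solves aN. On this solution the coefficient of $y_1y_2$ in $\eta$ is $\Gamma\hat\eta_{12}/\Pi_{12}+Y$. Here $\hat\eta_{12}$ is the symbol evaluated at $(k_1+k_2,\omega_1+\omega_2)$, and $Y$ is a polynomial in the $k_i$ and $\omega_i$. Equation \eqref{lin} then gives the identity
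\[
\Gamma\left(\hat\eta(k_1)+\hat\eta(k_2)-\hat\eta_{12}\right)=\Pi_{12}Y\ .
\]

On the conic $k_1^2+k_1k_2+k_2^2=9$ we have
\[
\omega_1+\omega_2=\frac{3(k_1+k_2)}{k_1k_2+6}=\omega(k_1+k_2)\ ,\qquad \Gamma=-\frac{9k_1k_2}{k_1k_2+6}\ .
\]
So $\Pi_{12}=0$ there, and consequently $\hat\eta(k_1)+\hat\eta(k_2)=\hat\eta(k_1+k_2)$. Equivalently, $\hat\eta(k_1)+\hat\eta(k_2)=\hat\eta(-k_3)$ whenever $k_1,k_2,k_3$ are the roots, in any order, of an equation $k^3-9k=s$. Adding the same relation for $-s$ and permuting the roots shows that the even part of $\hat\eta$ vanishes. Thus $\hat\eta$ is odd, and
\begin{equation}\label{trace}
\hat\eta(k_1)+\hat\eta(k_2)+\hat\eta(k_3)=0\ .
\end{equation}

As $s\to-6\sqrt3$, two of the roots have the form $\sqrt3\pm\delta+O(\delta^2)$ with $\delta\to0$, and the third tends to $-2\sqrt3$. By \eqref{trace}, a pole of $\hat\eta$ at $\sqrt3$ must have odd order. We can therefore remove it by successively subtracting multiples of the $\bar\eta^{(n)}$. The remaining symbol is odd, so it has no pole at $-\sqrt3$ either, and is an odd polynomial.

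As $s\to\infty$ the roots are asymptotic to the three cube roots of $s$. By \eqref{trace}, the degree of this polynomial is not divisible by $3$. We can therefore reduce it to zero by successively subtracting multiples of the $\eta^{(n)}$ with $n\equiv\pm1\pmod6$. What is left is a symmetry with zero symbol, and so is a constant. This completes the proof.

\section{Conclusion}

We have found the exact range of speeds for which the solitons of aN are orbitally stable in the energy space. We have also determined all the symmetries polynomial in the derivatives of $f$, proved the triviality of the even-numbered conservation laws, and decided which pairwise superpositions with a merging soliton are nonsingular when $|\theta|\neq|\mu|$.

Several questions are not answered here. For $\beta<0$ we have shown only that the initial value problem fails in the decaying class. Stability under those special perturbations that do have decaying solutions is undecided. We have not considered asymptotic stability, or the stability of multisolitons and merging solitons. Section 3 does not cover superpositions of three or more BTs, and section 6 does not cover nonpolynomial symmetries or those involving $x$, $t$ or $f$ explicitly.

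\end{document}
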